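\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{mechanism}{Mechanism}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{On the Efficiency of Exact Equilibria in Simple Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the price of anarchy of combinatorial auctions with short bids. Roughgarden showed that communication lower bounds for welfare maximization carry over to the \emph{approximate} mixed Nash equilibria of every such auction, and asked whether they also carry over to \emph{exact} equilibria. We show that they do not. First, for $m$ items and $n\ge3$ bidders with arbitrary monotone integer valuations, we design a polynomial-time auction with bids of $O(m\log n)$ bits and payments in $[0,1]$ whose price of anarchy is exactly $1$. This holds for mixed Nash equilibria and even for coarse correlated equilibria. For approximate equilibria, no such auction can do better than roughly $\sqrt m$. Next, we obtain a price of anarchy arbitrarily close to $1$ with an all-pay auction, with a deterministic auction, and with two bidders. Finally, we show that for a fixed number of bidders the transition to full efficiency occurs at regret $2^{-\Theta(m)}$, and that the result cannot extend to Bayes--Nash equilibria.
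\end{abstract}

\section{Introduction}

A valuation over $m$ items consists of $2^m$ numbers, and a practical auction can ask a bidder for only a few. It is therefore natural to ask how efficient the equilibria of a \emph{simple} auction, one with short bids, can be. The standard measure is the \emph{price of anarchy}, the worst-case ratio between the optimal social welfare and the welfare at an equilibrium.

Roughgarden~\cite{Rou14} gave a general answer. Suppose that for some class of valuations, a nondeterministic protocol needs exponential communication to certify an upper bound on the optimal welfare within a factor $\alpha$. Then in every auction with sub-doubly-exponentially many bids, the price of anarchy of $\varepsilon$-Nash equilibria is essentially at least $\alpha$, for any inverse polynomial $\varepsilon$. This gives barriers of roughly $\sqrt m$ for general valuations, $2$ for subadditive valuations, and $e/(e-1)$ for fractionally subadditive (XOS) valuations. Known auctions match all three~\cite{LB10,FFGL13,ST13}.

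The theorem says nothing about exact equilibria, which are the ones in the usual definition of the price of anarchy. Whether it holds for them is posed as an open question in~\cite{Rou16,Rou20}. To our knowledge the question has remained open. In this paper we answer it in the negative.

Our starting point is the analysis of simultaneous all-pay auctions by Christodoulou, Sgouritsa and Tang~\cite{CST15}. They go beyond the smoothness bound by using the first-order conditions of an exact mixed equilibrium. These conditions let one read a bidder's marginal value off the \emph{distribution of her opponents' bids}. We turn this observation into a design principle. A bid of $L$ bits carries little information, but a distribution over such bids has $2^L-1$ parameters, and equilibrium conditions can constrain all of them. We build an auction in which the opponents' mixed strategies form a price list with one entry for every allocation. The proof of the barrier replaces each mixed strategy by a small sample, and this step discards the price list.

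\subsection{Contribution}

\noindent\emph{Three or more bidders.}
Our main result (Theorem~\ref{thm:main}) is an auction in which each bidder names two allocations, a proposal and a bet. For all monotone valuations with values in $\{0,\dots,V\}$, every coarse correlated equilibrium yields an optimal allocation with probability $1$. The auction uses no prior and runs in polynomial time. For real values in $[0,V]$, a variant has price of anarchy at most $n/(n-1)$ (Theorem~\ref{thm:real}), which is still far below the barrier.

\smallskip\noindent\emph{All-pay and deterministic auctions.}
The main auction is randomized, and it may charge a bidder who wins nothing and cannot opt out. Neither feature is responsible for the result. For every $\beta\in(0,1)$ and bidders with nonzero valuations, we give an all-pay auction, in which a bidder can always choose to pay nothing, with price of anarchy at most $1/(1-\beta)$ (Theorem~\ref{thm:allpay}). We also give a deterministic auction with the same bound for mixed Nash equilibria (Theorem~\ref{thm:det}).

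\smallskip\noindent\emph{Two bidders.}
The constructions above need a third party. A different auction achieves $1/(1-\beta)$ for the mixed Nash equilibria of two bidders (Theorem~\ref{thm:two}). So the exact version of the barrier fails for every $n\ge2$.

\smallskip\noindent\emph{Approximate and Bayesian equilibria.}
Our auctions rely on exponentially small incentives and on complete information, and we do not propose them for practical use. Both features are unavoidable (Theorems~\ref{thm:approx} and~\ref{thm:bayes}). We leave open whether full efficiency is possible for real values, and whether the two-bidder result extends to coarse correlated equilibria.

\subsection{Related work}

For simultaneous first-price auctions, the price of anarchy is at most $e/(e-1)$ for XOS bidders~\cite{ST13} and at most $2$ for subadditive bidders~\cite{FFGL13}. Both bounds are attained by exact mixed equilibria~\cite{CKST16}. Greedy auctions achieve $O(\sqrt m)$ for general valuations~\cite{LB10,ST13}. Pure equilibria of simultaneous first-price auctions are efficient, but they need not exist~\cite{Bik99}. Our auctions are finite games, so the equilibria that we analyze always exist. See~\cite{RST17} for a survey.

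Besides~\cite{CST15}, the first-order conditions of an equilibrium were used by Jin and Lu~\cite{JL23} to determine the Bayesian price of anarchy of the single-item first-price auction. In standard formats, coarse correlated equilibria can be much worse than Nash equilibria. For the single-item all-pay auction the price of anarchy is about $1.185$ for mixed Nash equilibria~\cite{CST15}, and at least $2$ for coarse correlated ones~\cite{KST26}.

The general mechanisms of implementation theory~\cite{Mas99,AM92} ask the players to report entire valuations, which here takes exponentially many bits. The construction closest to ours is Walker's mechanism for public goods~\cite{Wal81}. There the players sit on a cycle, and each faces a personal price equal to the difference between two other players' messages. We borrow this cycle. Applied directly to a combinatorial auction, it would need messages that are price vectors of exponential length, in line with the lower bounds of Nisan and Segal~\cite{NS06}. We replace the price vector by the distribution of a single short bet, and we decide the allocation in such a way that exponentially small prices suffice.

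Three other ingredients have precedents. Storing numbers in mixed strategies through indifference is the basis of the gadgets in~\cite{DGP09}. Rules under which a player's report does not affect her own share are studied in~\cite{CMT08}. Our extension to coarse correlated equilibria follows the reasoning known for zero-sum polymatrix games~\cite{CCDP16}.

\section{Preliminaries}

There are $n$ bidders and $m$ items. Bidder $i$ has a monotone valuation $v_i:2^{[m]}\to[0,V]$ with $v_i(\emptyset)=0$, where $V\ge1$ is an integer. Unless stated otherwise, all values are integers. Indices of bidders are taken modulo $n$.

Let $\Omega=[n]^m$ be the set of allocations that assign every item, and let $N=|\Omega|=n^m$. For $a\in\Omega$, we write $a(j)$ for the owner of item $j$ and $v_i(a)$ for bidder $i$'s value for her bundle. The \emph{social welfare} is $SW(a)=\sum_i v_i(a)$. By monotonicity, the optimal welfare is $\OPT=\max_{a\in\Omega}SW(a)$. To break ties we fix a bijection
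\[
\tau:\Omega\to\{0,1/N,\dots,(N-1)/N\},
\]
obtained by reading $a$ as a number in base $n$.

An \emph{auction} gives each bidder a finite set of bids. It maps each bid profile $\bb$ to payments $p_i(\bb)$ and to a lottery over allocations, which may leave items unassigned. It may depend on $n$, $m$ and $V$, but not on the valuations. The utility $u_i(\bb)$ is bidder $i$'s expected value minus her payment.

\begin{definition}[Simple auction]
An auction is \emph{simple} if its bids have length polynomial in $n$, $m$ and $\log V$, and its payments are $O(V)$ in absolute value.
\end{definition}

The bound on payments rules out magnifying rare events by huge fines. All auctions that we construct are simple. Their lotteries and payments can be computed in polynomial time.

\begin{definition}[Equilibria]
A distribution over bid profiles is an \emph{$\varepsilon$-coarse correlated equilibrium} ($\varepsilon$-CCE) if, for every bidder $i$ and every bid $b_i'$,
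\[
\E[u_i(b_i',\bb_{-i})-u_i(\bb)]\le\varepsilon .
\]
If it is also a product distribution, it is an \emph{$\varepsilon$-Nash equilibrium}. For $\varepsilon=0$ we speak of an (exact) CCE and an (exact) mixed Nash equilibrium.
\end{definition}

By averaging, the same inequality holds for a random bid $b_i'$ drawn independently of $\bb$.

\begin{definition}[Price of anarchy]
The \emph{mixed} (respectively, \emph{coarse correlated}) price of anarchy is the supremum of $\OPT/\E[SW]$ over all valuation profiles with $\OPT>0$ and all their exact mixed Nash equilibria (respectively, exact CCE).
\end{definition}

\section{Three or More Bidders}\label{sec:main}

In this section $n\ge3$. We describe the auction, state the main theorem and derive it from two equations. The equations are proved in the subsections that follow.

Bidder $i$ submits a \emph{proposal} $a_i\in\Omega$ and a \emph{bet} $c_i\in\Omega$. She wins one unit from bidder $i+1$ if he proposes $c_i$, and she loses one unit to bidder $i+2$ if he proposes $c_i$. Her net gain from all bets is
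\begin{equation}\label{eq:t}
t_i(\bb)=\one[c_i=a_{i+1}]-\one[c_i=a_{i+2}]-\one[c_{i-1}=a_i]+\one[c_{i-2}=a_i].
\end{equation}
Note that $|t_i|\le2$ and $\sum_i t_i=0$. Since $n\ge3$, every term of~\eqref{eq:t} compares a message of bidder $i$ with a message of another bidder.

The \emph{consensus rule} gives each bidder the items that all the \emph{other} bidders propose for her:
\[
C_i=\{j\in[m] : a_k(j)=i\text{ for all }k\ne i\}.
\]

\begin{mechanism}[Betting auction]\label{mech:bet}
The parameters are $\kappa=1/5$ and $0<\eta\le\kappa/(nNV)$.
\begin{enumerate}
\item Each bidder $i$ submits $b_i=(a_i,c_i)\in\Omega\times\Omega$.
\item For each $i$, with probability $\eta$ the items are allocated according to $a_i$. With the remaining probability $1-n\eta$, the consensus rule is used.
\item Bidder $i$ pays $p_i(\bb)=\kappa\,(2-t_i(\bb))+\frac{\eta}{n}\,\tau(a_i)$.
\end{enumerate}
\end{mechanism}

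A bid has $O(m\log n)$ bits, and all payments lie in $[0,1]$.

\begin{theorem}\label{thm:main}
For every valuation profile there is an optimal allocation $a^*$ such that, in every $\varepsilon$-CCE of Mechanism~\ref{mech:bet},
\[
\Pr[a_i\ne a^*\text{ for some }i]\le \frac{n^2N}{\eta}\,\varepsilon .
\]
In particular, the coarse correlated price of anarchy is $1$.
\end{theorem}

\begin{proof}
Let $w_i(a)=v_i(a)-\tau(a)/n$ and $U(a)=\sum_i w_i(a)=SW(a)-\tau(a)$. The values of $U$ are multiples of $1/N$, and they are distinct modulo $1$. Hence $U$ has a unique maximizer $a^*$, and $U(a^*)-U(a)\ge1/N$ for all $a\ne a^*$. For every $a$ we have $SW(a^*)\ge U(a^*)\ge U(a)>SW(a)-1$. By integrality, $a^*$ is optimal.

Define
\[
g_i(\bb)=\eta\, w_i(a_i)+\kappa\, t_i(\bb).
\]
We use two facts. First, $g_i$ is the only part of her utility that bidder $i$ controls. That is, for some function $h_i$,
\begin{equation}\label{eq:split}
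u_i(\bb)=h_i(\bb_{-i})+g_i(\bb).
\end{equation}
Second, there are distributions $q_1,\dots,q_n$ on $\Omega$ such that, for every bid profile $\bb$,
\begin{equation}\label{eq:identity}
\sum_i\Big(\E_{c\sim q_i}\big[g_i((a^*,c),\bb_{-i})\big]-g_i(\bb)\Big)
=\frac{\eta}{n}\sum_i\big(U(a^*)-U(a_i)\big).
\end{equation}
These are proved in Section~\ref{sec:split} (Lemma~\ref{lem:split}) and Section~\ref{sec:identity} (Lemma~\ref{lem:identity}).

Take the expectation of~\eqref{eq:identity} under an $\varepsilon$-CCE. By~\eqref{eq:split}, the $i$-th term on the left is bidder $i$'s gain from proposing $a^*$ and betting according to $q_i$, so it is at most $\varepsilon$. Therefore
\[
n\varepsilon\ \ge\ \frac{\eta}{nN}\sum_i\Pr[a_i\ne a^*],
\]
which gives the stated bound. When all bidders propose $a^*$, every branch of the lottery allocates according to $a^*$. Hence every exact CCE is fully efficient.
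\end{proof}

With the largest admissible $\eta$, every $\varepsilon$-CCE has welfare at least $(1-5Vn^{2m+3}\varepsilon)\,\OPT$. In particular, if the auction is repeated and the bidders use any no-regret algorithms, the average welfare converges to $\OPT$.

\begin{corollary}
The theorem of~\cite{Rou14} does not hold for exact mixed Nash equilibria, nor for exact coarse correlated equilibria.
\end{corollary}

\begin{proof}
Fix $n\ge3$ and $V=1$. Certifying that $\OPT\le1$ rather than $\OPT=n$ requires nondeterministic communication exponential in $m$~\cite{Nis02,Rou16}. So the hypothesis of the theorem holds with $\alpha=n$. Mechanism~\ref{mech:bet} has $n^{2m}$ bids per bidder and price of anarchy $1$.
\end{proof}

\subsection{Proof of Equation (\ref{eq:split})}\label{sec:split}

\begin{lemma}\label{lem:split}
The sets $C_1,\dots,C_n$ are disjoint, and~\eqref{eq:split} holds.
\end{lemma}

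\begin{proof}
Suppose that $j\in C_i\cap C_{i'}$ with $i\ne i'$. Since $n\ge3$, there is a bidder $k\notin\{i,i'\}$. Then $a_k(j)=i$ and $a_k(j)=i'$, a contradiction. Next,
\[
u_i(\bb)=\Big((1-n\eta)\,v_i(C_i)+\eta\sum_{k\ne i}v_i(a_k)-2\kappa\Big)
+\eta\Big(v_i(a_i)-\frac{\tau(a_i)}{n}\Big)+\kappa\,t_i(\bb).
\]
The first bracket does not depend on $b_i$, because $C_i$ does not. The rest equals $g_i(\bb)$.
\end{proof}

\subsection{Proof of Equation (\ref{eq:identity})}\label{sec:identity}

We first describe the idea in terms of a mixed Nash equilibrium. Let $q_k$ be the distribution of bidder $k$'s bet. Up to a constant, the expected utility of bidder $i$ from proposing $a$ is
\[
\eta\,\big(w_i(a)-\pi_i(a)\big),\qquad\text{where}\quad
\pi_i(a)=\frac{\kappa}{\eta}\big(q_{i-1}(a)-q_{i-2}(a)\big).
\]
So her opponents' mixed strategies present her with a price $\pi_i(a)$ for every allocation, and these prices sum to zero over the bidders. Moreover, a bidder is indifferent among all bets only if the two bidders she watches have the same distribution of proposals. If one allocation maximizes $w_i-\pi_i$ for every $i$, then summing over $i$ shows that it maximizes $U$.

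For the proof, we construct such price lists explicitly and use them as deviations. In the next two lemmas, $w_1,\dots,w_n:\Omega\to\mathbb R$ are any functions with $|w_i(a)-w_k(a)|\le V$ for all $i,k,a$. We write $U=\sum_i w_i$, and $\kappa,\eta$ are any positive numbers with $\eta\le\kappa/(nNV)$.

\begin{lemma}\label{lem:prices}
There are distributions $q_1,\dots,q_n$ on $\Omega$, each with full support, and constants $\delta_1,\dots,\delta_n$ with sum $0$, such that for all $i$ and $a$,
\[
\eta\,w_i(a)-\kappa\big(q_{i-1}(a)-q_{i-2}(a)\big)=\frac{\eta}{n}\,U(a)+\delta_i .
\]
\end{lemma}

\begin{proof}
For $k=0,\dots,n$, let
\[
D_k(a)=\sum_{l\le k}\Big(w_l(a)-\frac{U(a)}{n}\Big)
=\frac1n\sum_{l\le k}\ \sum_{l'>k}\big(w_l(a)-w_{l'}(a)\big).
\]
Since $D_0=D_n=0$, the index $k$ can be read modulo $n$, and $D_i-D_{i-1}=w_i-U/n$ for every $i$. The second expression shows that $|D_k(a)|\le k(n-k)V/n\le nV/4$.

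Let $\bar D_k$ be the average of $D_k$ over $\Omega$, and set
\[
q_{k-1}(a)=\frac1N+\frac{\eta}{\kappa}\big(D_k(a)-\bar D_k\big).
\]
These numbers sum to $1$ over $a$. Each is at least $\frac1N-\frac{\eta}{\kappa}\cdot\frac{nV}{2}\ge\frac1{2N}$. Finally,
\[
\kappa\big(q_{i-1}(a)-q_{i-2}(a)\big)=\eta\Big(w_i(a)-\frac{U(a)}{n}\Big)-\eta\,(\bar D_i-\bar D_{i-1}).
\]
The lemma follows with $\delta_i=\eta(\bar D_i-\bar D_{i-1})$.
\end{proof}

\begin{lemma}\label{lem:identity}
Let $g_i(\bb)=\eta\,w_i(a_i)+\kappa\,t_i(\bb)$, and let $q_1,\dots,q_n$ be as in Lemma~\ref{lem:prices}. Then~\eqref{eq:identity} holds for every $a^*\in\Omega$ and every $\bb$.
\end{lemma}

\begin{proof}
By~\eqref{eq:t},
\[
\E_{c\sim q_i}\big[t_i((a^*,c),\bb_{-i})\big]
=q_i(a_{i+1})-q_i(a_{i+2})-\one[c_{i-1}=a^*]+\one[c_{i-2}=a^*].
\]
When we sum over $i$, the indicators cancel. After a shift of indices, the remaining terms give $\sum_i\big(q_{i-1}(a_i)-q_{i-2}(a_i)\big)$. Since $\sum_i t_i(\bb)=0$, the left-hand side of~\eqref{eq:identity} equals
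\[
\eta\,U(a^*)-\sum_i\Big(\eta\,w_i(a_i)-\kappa\big(q_{i-1}(a_i)-q_{i-2}(a_i)\big)\Big).
\]
By Lemma~\ref{lem:prices}, this is $\eta\,U(a^*)-\frac{\eta}{n}\sum_iU(a_i)$.
\end{proof}

\subsection{Real valuations}

With real values, $\tau$ no longer singles out one optimal allocation, and the proposals need not agree. We change Mechanism~\ref{mech:bet} in two ways. We remove the term $\frac{\eta}{n}\tau(a_i)$ from the payments. In place of the consensus rule, we draw a uniformly random bidder $k$ and allocate according to $a_k$, except that $k$ herself gets nothing.

\begin{theorem}\label{thm:real}
For valuations with real values in $[0,V]$, the coarse correlated price of anarchy of the modified auction is at most $n/(n-1)$.
\end{theorem}

\begin{proof}
Under the new rule, a bidder's bundle is again independent of her own bid. So~\eqref{eq:split} holds with $w_i=v_i$. Let $a^*$ be any optimal allocation. Fix a CCE, and let $\mu_i$ be the distribution of $a_i$.

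Take expectations in~\eqref{eq:identity}. Every term on the left is at most $0$ and every term on the right is at least $0$, so all of them vanish. From the right-hand side, every proposal is optimal with probability $1$.

From the left-hand side, the deviation $(a^*,c)$ with $c\sim q_i$ gains exactly $0$. No deviation gains more than $0$ and $q_i$ has full support, so $(a^*,c)$ gains exactly $0$ for every $c$. This gain depends on $c$ only through the term $\kappa(\mu_{i+1}(c)-\mu_{i+2}(c))$. Hence $\mu_{i+1}-\mu_{i+2}$ is constant, and therefore zero.

All proposals thus have a common distribution $\mu$. The branches that follow one proposal in full have welfare $\OPT$. The remaining branch has expected welfare
\[
\frac1n\sum_k\E_{a\sim\mu}\big[SW(a)-v_k(a)\big]=\Big(1-\frac1n\Big)\OPT. \qedhere
\]
\end{proof}

\section{All-Pay and Deterministic Auctions}

In this section $n\ge3$, values are integers, and $\beta\in(0,1)$ is arbitrary.

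\subsection{An all-pay auction}

In an \emph{all-pay} auction, a bidder's payment depends only on her own bid. Bets then cannot be settled in money, so we settle them in probability of winning all the items. Bidders value this currency differently. We therefore elicit each exchange rate with a quadratic scoring rule.

\begin{mechanism}[All-pay betting auction]\label{mech:allpay}
Let $\lambda=\beta/(2nV)$, $\kappa=\lambda/6$ and $\eta=\kappa/(nNV)$.
\begin{enumerate}
\item Bidder $i$ submits $(a_i,c_i,z_i)$, where $z_i\in\{0,\dots,V\}$, and pays $\lambda z_i^2/2$.
\item With probability $1-\beta$, the consensus rule is used.
\item For each $i$, with probability $\lambda z_i+\kappa(2+t_i)+\frac{\eta}{n}(1-\tau(a_i))$, bidder $i$ gets all the items.
\item For each $i$, with probability $\eta z_i$, bidder $i$ gets her bundle in $a_i$ and the others get nothing.
\item With the remaining probability, nothing is allocated.
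\end{enumerate}
\end{mechanism}

The probabilities in steps 3 and 4 are nonnegative and sum to at most $n(\lambda V+6\kappa)\le\beta$, so the lottery is well defined. Payments are nonnegative, and a bidder who sets $z_i=0$ pays nothing.

\begin{theorem}\label{thm:allpay}
If no valuation is identically zero, then every CCE of Mechanism~\ref{mech:allpay} has welfare at least $(1-\beta)\,\OPT$.
\end{theorem}

\begin{proof}
Let $\nu_i=v_i([m])\ge1$. Define $w_i$, $U$, $a^*$ and $g_i$ as in the proof of Theorem~\ref{thm:main}, with the present $\kappa$ and $\eta$. The utility of bidder $i$ is
\[
u_i=(1-\beta)\,v_i(C_i)+\nu_i\Big(\lambda z_i+\kappa(2+t_i)+\frac{\eta}{n}(1-\tau(a_i))\Big)+\eta z_i\,v_i(a_i)-\frac{\lambda z_i^2}{2}.
\]
Dividing by $\nu_i$ and completing the square gives $u_i/\nu_i=h_i(\bb_{-i})+g_i(\bb)-e_i(b_i)$ for some function $h_i$, where
\[
e_i(b_i)=\frac1{\nu_i}\Big(\frac{\lambda}{2}(z_i-\nu_i)^2-\eta\,(z_i-\nu_i)\,v_i(a_i)\Big).
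\]
Since $z_i-\nu_i$ is an integer and $\eta V\le\lambda/2$, we have $e_i\ge0$. Also, $e_i=0$ when $z_i=\nu_i$.

Consider the deviations $(a^*,c,\nu_i)$ with $c\sim q_i$. Weight the CCE inequality of bidder $i$ by $1/\nu_i$ and sum over $i$. By Lemma~\ref{lem:identity},
\[
0\ \ge\ \E\Big[\sum_i e_i(b_i)+\frac{\eta}{n}\sum_i\big(U(a^*)-U(a_i)\big)\Big].
\]
Hence all bidders propose $a^*$ with probability $1$, and step 2 alone contributes $(1-\beta)\,\OPT$.
\end{proof}

\subsection{A deterministic auction}

We now let the bidders supply the randomness of Mechanism~\ref{mech:bet}. Each bidder may raise a flag, and her neighbor inspects it. The payments force every flag to be raised with probability exactly $\eta$.

\begin{mechanism}[Deterministic betting auction]\label{mech:det}
Let $\eta=\beta/(2n^3NV)$, and let $p_i$ be the payment of Mechanism~\ref{mech:bet} with this $\eta$.
\begin{enumerate}
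\item Bidder $i$ submits $(a_i,c_i,x_i,y_i)$, where $x_i,y_i\in\{0,1\}$.
\item If all $x_k$ are $0$, the consensus rule is used. If $x_k=1$ for exactly one $k$, then bidder $k+1$ gets his bundle in $a_{k+1}$ and the others get nothing. Otherwise nothing is allocated.
\item Bidder $i$ pays $p_i+(V+1)\,x_i\,(2y_{i+1}-1)+y_i\,(\eta-x_{i-1})$.
\end{enumerate}
\end{mechanism}

Note that $\eta\le1/(5nNV)$, so this value is admissible in Mechanism~\ref{mech:bet}. Payments here may be negative, and they are at most $V+3$ in absolute value.

\begin{theorem}\label{thm:det}
Every mixed Nash equilibrium of Mechanism~\ref{mech:det} has welfare at least $(1-\beta)\,\OPT$.
\end{theorem}

\begin{proof}
We first show that $\Pr[x_i=1]=\eta$ for every $i$. The bit $y_{i+1}$ affects the utility of bidder $i+1$ only through the charge $y_{i+1}(\eta-x_i)$. Changing $x_i$ changes the value of bidder $i$'s bundle by at most $V$.

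If $\Pr[x_i=1]>\eta$, then $y_{i+1}=1$ with probability $1$. A flag then costs bidder $i$ an extra $V+1$, so she never raises it, a contradiction. If $\Pr[x_i=1]<\eta$, then $y_{i+1}=0$ with probability $1$. A flag then earns her $V+1$, so she always raises it, again a contradiction.

Now let bidder $i$ replace $(a_i,c_i)$ by a fixed pair, while keeping $(x_i,y_i)$. Her bundle depends on $(a_i,c_i)$ only when $x_{i-1}$ is the unique raised flag. Given her own bid, this event has probability $(1-x_i)\,\eta\,(1-\eta)^{n-2}$. In Mechanism~\ref{mech:bet} the corresponding probability is $\eta$, and the change in her payment is the same in the two auctions. So her expected gains in the two auctions differ by at most
\[
V\cdot\E\big[\eta-(1-x_i)\,\eta\,(1-\eta)^{n-2}\big]=V\eta\,\big(1-(1-\eta)^{n-1}\big)\le nV\eta^2 .
\]
Thus the pairs $(a_i,c_i)$ form an $nV\eta^2$-Nash equilibrium of Mechanism~\ref{mech:bet}. By Theorem~\ref{thm:main}, some proposal differs from $a^*$ with probability at most $n^3NV\eta=\beta/2$. Some flag is raised with probability at most $n\eta\le\beta/2$. Outside these two events, the allocation is $a^*$.
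\end{proof}

\section{Two Bidders}

With two bidders there is no third party to place a bet, and the consensus rule is not feasible. Instead, we make bidder 2 reveal his value for a uniformly random bundle. We identify an allocation with the bundle $A$ of bidder 1, and write $\bar A=[m]\setminus A$. Here $N=2^m$.

\begin{mechanism}[Two-bidder auction]\label{mech:two}
Let $\beta\in(0,1)$ and $\eta=\beta/(3NV^2)$.
\begin{enumerate}
\item Bidder 1 submits bundles $A$ and $T$. Bidder 2 submits bundles $R$ and $S$, and a number $z\in\{0,\dots,V\}$.
\item With probability $1-\beta$, bidder 1 gets $R$ and bidder 2 gets $\bar A\setminus R$. With probability $\eta$, bidder 1 gets $A$ and bidder 2 gets nothing. With probability $\eta z$, bidder 2 gets $S$ and bidder 1 gets nothing. Otherwise nothing is allocated.
\item The payments are
\begin{align*}
p_1&=\tfrac13\one[S\ne T]+\eta N\big(V-z\,\one[S=\bar A]\big)+\eta\,\tau(A),\\
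p_2&=\tfrac13\one[S=T]+\tfrac13\one[R\ne A]+\eta z^2/2 .
\end{align*}
\end{enumerate}
\end{mechanism}

Since $\eta(1+V)\le\beta$, the lottery is well defined. Both payments lie in $[0,1]$.

\begin{theorem}\label{thm:two}
Every mixed Nash equilibrium of Mechanism~\ref{mech:two} has welfare at least $(1-\beta)\,\OPT$.
\end{theorem}

\begin{proof}
Fix an equilibrium. The expected utility of bidder 1 is a function of $A$ plus a function of $T$. That of bidder 2 is a function of $R$ plus a function of $(S,z)$. So each of these four components is optimal on its own with probability $1$. Let $\mu$ and $q$ be the distributions of $S$ and $T$.

The pair $(S,z)$ earns $\eta\,(z\,v_2(S)-z^2/2)-q(S)/3$. Hence $z=v_2(S)$, and $S$ maximizes
\[
\phi(S)=\eta\,v_2(S)^2/2-q(S)/3 .
\]
The guess $T$ maximizes $\mu(T)$.

We claim that $\mu$ is uniform. If not, some $S_0$ does not maximize $\mu$, so $q(S_0)=0$ and $\phi(S_0)\ge0$. Choose $T_0$ with $q(T_0)\ge1/N$. Then $T_0$ maximizes $\mu$, so bidder 2 plays $S=T_0$ with positive probability. But $\phi(T_0)\le\eta V^2/2-1/(3N)<0$, a contradiction.

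Since $\mu$ is uniform, $\E\big[Nz\,\one[S=\bar A]\big]=v_2(\bar A)$ for each fixed $A$. Up to a constant, proposing $A$ therefore earns bidder 1
\[
\eta\,\big(v_1(A)+v_2(\bar A)-\tau(A)\big).
\]
As in the proof of Theorem~\ref{thm:main}, this has a unique maximizer $A^*$, and $A^*$ is an optimal allocation. So $A=A^*$ with probability $1$.

Finally, $R$ earns $(1-\beta)\,v_2(\bar{A^*}\setminus R)-\frac13\one[R\ne A^*]$. By monotonicity, its unique maximizer is $R=A^*$. The first branch of the lottery is thus optimal.
\end{proof}

\section{Approximate and Bayesian Equilibria}

In this section we show that exponentially small incentives and complete information are both necessary. The arguments are standard. The first is the proof of~\cite{Rou14} with its parameters made explicit. The second is a simultaneous communication bound in the spirit of~\cite{DNO14}.

Fix $n\ge2$ and let $m\to\infty$. Set $\gamma=1/(20n^3)$, $L=2^{\gamma m}$ and $Q=\lfloor e^{m/(2n^2)}/n\rfloor$. We use Nisan's family of partitions~\cite{Nis02}. There are partitions $(P^r_1,\dots,P^r_n)$ of the items, for $r\in[Q]$, such that
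\begin{equation}\label{eq:cross}
P^r_i\cap P^s_k\ne\emptyset\qquad\text{whenever } r\ne s\text{ and }i\ne k .
\end{equation}
Indeed, for independent uniformly random partitions, each of the fewer than $n^2Q^2$ conditions fails with probability at most $e^{-m/n^2}$.

For $Y_i\subseteq[Q]$, let bidder $i$ have value $1$ for every bundle that contains some $P_i^r$ with $r\in Y_i$, and value $0$ for all other bundles. If the sets $Y_i$ have a common element, then $\OPT=n$. If they are pairwise disjoint, then $\OPT\le1$ by~\eqref{eq:cross}.

\begin{theorem}\label{thm:approx}
Let $\varepsilon=2^{-\gamma m}$, with $m$ sufficiently large. Every auction with at most $2^L$ bids per bidder and payments in $[-1,1]$ has, for some $\{0,1\}$-valued valuations with $\OPT=n$, an $\varepsilon$-Nash equilibrium of welfare at most $1+n\varepsilon$.
\end{theorem}

\begin{proof}
We use the theorem of Lipton, Markakis and Mehta~\cite{LMM03}. For fixed $n$, a game with bounded payoffs and at most $2^L$ actions per player has an $\varepsilon$-Nash equilibrium in which each strategy is uniform on a multiset of size $O(L/\varepsilon^2)$.

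For each map $f:[Q]\to[n]$, choose such an equilibrium for the instance $Y_i=f^{-1}(i)$. Record the $n$ multisets, and each bidder's expected value rounded down to a multiple of $\varepsilon$. The rounded values sum to at most $1$. A record takes $O(L^2/\varepsilon^2)=O(2^{4\gamma m})=o(Q)$ bits. So more than $(n-1)^Q$ of the $n^Q$ maps share one record. Consequently there are an index $r$ and maps $f_1,\dots,f_n$ with this record such that $f_i(r)=i$ for all $i$.

Now let $Y_i=f_i^{-1}(i)$. These sets all contain $r$, so $\OPT=n$. A bidder's incentives and expected value depend only on her own valuation and on the strategy profile. Hence the recorded profile is an $\varepsilon$-Nash equilibrium of this instance, and its welfare is at most $1+n\varepsilon$.
\end{proof}

Together with Theorem~\ref{thm:main}, this locates the transition for every fixed $n\ge3$ and $V=1$. There are constants $0<\gamma<\Gamma$ such that the best achievable price of anarchy is at least $n-o(1)$ for $\varepsilon=2^{-\gamma m}$, and is $1+o(1)$ for $\varepsilon=2^{-\Gamma m}$.

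\begin{theorem}\label{thm:bayes}
There are independent priors over $\{0,1\}$-valued valuations with $\E[\OPT]\ge n-o(1)$ and the following property. In every auction with at most $2^L$ bids per bidder, every profile of Bayesian strategies, and hence every exact Bayes--Nash equilibrium, has expected welfare at most $1+o(1)$.
\end{theorem}

\begin{proof}
Put each $r$ into each $Y_i$ independently with probability $\rho=Q^{-1/(2n)}$. The sets have a common element with probability at least $1-e^{-\sqrt Q}$.

Let $\sigma_i(r)=\Pr[r\in Y_i\mid b_i]$ and $\theta=\rho^{1/3}$. Call $r$ \emph{heavy for $i$} if $\sigma_i(r)>\theta$. By Markov's inequality, this has probability at most $\rho/\theta$. Let $d(\cdot\|\cdot)$ be the binary relative entropy. The coordinates of $Y_i$ are independent, so
\[
\sum_r\E\big[d(\sigma_i(r)\,\|\,\rho)\big]\le I(Y_i;b_i)\le L .
\]
For $\sigma>\theta$ and large $m$, we have $d(\sigma\|\rho)\ge\sigma\ln(\sigma/\rho)-\sigma\ge\theta$. So the expected number of indices that are heavy for $i$ is at most $L/\theta$. Bids are independent across bidders. Hence some index is heavy for two bidders with probability at most $n^2(L/\theta)(\rho/\theta)=n^2L\theta$.

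Condition on bids for which no index is heavy for two bidders, and on the coins of the auction. Let $R_i$ be the set of indices $r$ such that bidder $i$'s bundle contains $P_i^r$. If at most one $R_i$ is nonempty, the welfare is at most $1$. Otherwise, by~\eqref{eq:cross}, all the nonempty $R_i$ equal the same singleton $\{r\}$. The conditional expected welfare is then at most $\sum_i\sigma_i(r)\le1+n\theta$.

In total, the expected welfare is at most $1+n\theta+n^3L\theta$. This is $1+o(1)$, because $\theta=O(e^{-m/(12n^3)})$.
\end{proof}

\end{document}
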